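\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\EH}{\mathrm{EH}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Conc}{\mathcal{C}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\ga}{\boldsymbol{\gamma}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}

\title{On orderings for string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Conc_n$ be the smooth concordance group of string links on $n$ strands,
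which contains the braid group $B_n$. Using sutured Floer homology, we extend the
Dehornoy order of $B_n$ to a left--invariant total preorder on $\Conc_n$ that
retains the subword property. It follows that $B_n$ embeds in a left--orderable
quotient of $\Conc_n$, and that a braid concordant to a product of conjugates of
the Artin generators by arbitrary string links is right--veering.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{string link} consists of $n$ disjoint smooth arcs in $D^2\times[0,1]$
joining $n$ marked points of the bottom disk to the same points of the top disk, in
any order. It is a \emph{braid} if the arcs ascend monotonically. Under stacking,
the smooth concordance classes of string links form a group $\Conc_n$, and the
braid group $B_n$ is a subgroup of it \cite{LD,HL}. One of the basic structures on
$B_n$ is the left--invariant order found by Dehornoy \cite{De}. Its geometric
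descriptions \cite{FGRRW,SW} view a braid as a diffeomorphism of the punctured
disk and ask to which side it moves certain arcs. A general string link defines no
such diffeomorphism.

Our goal is to decide whether the Dehornoy order nevertheless extends to
$\Conc_n$. This group has torsion (tie a figure--eight knot in one strand), so ties
have to be allowed, and the most one can ask for is a total \emph{preorder}, that
is, a transitive relation in which any two elements are comparable. We know neither
a printed source for the question nor an earlier answer. Writing
$\sigma_1,\dots,\sigma_{n-1}$ for the Artin generators, we prove:

\begin{theorem}\label{t:main}
For every $n\ge 2$ there is a total preorder $\preceq$ on $\Conc_n$ such that
\begin{enumerate}
\item $L\preceq L'$ implies $KL\preceq KL'$ for all $K\in\Conc_n$;
\item the restriction of $\preceq$ to $B_n$ is the Dehornoy order;
\item $LL'\preceq L\sigma_iL'$ for all $L,L'\in\Conc_n$ and all $i$.
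\end{enumerate}
\end{theorem}

For braids, (3) is Laver's subword property \cite{La}. In
Section~\ref{sec:comp} we prove a finer statement, which assigns a preorder to
each arc in the punctured disk. The idea is as follows. The sutured Floer homology
$V(L)$ of the exterior of $L$ contains an affine subspace of \emph{distinguished}
classes, which survive when the strands are filled back in. An arc $a$ determines a
modification of the exterior along its boundary, and hence a map out of $V(L)$. We
declare that $L$ moves $a$ to a given side if this map kills a distinguished
class. An immediate consequence of the theorem is

\begin{corollary}\label{c:quotient}
The group $\Conc_n$ has a left--orderable quotient into which $B_n$ injects. In
particular, $\Conc_n$ acts on $\mathbb R$ with $B_n$ acting faithfully, and no
nontrivial braid is concordant to a product of string links of finite order.
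\end{corollary}
\begin{proof}
The elements equivalent to $1$ form a subgroup $H$ with $H\cap B_n=1$, and
$\Conc_n$ acts on the totally ordered set $\Conc_n/H$. The quotient by the kernel of
this action is countable and left--orderable. Hence it is torsion--free and acts
faithfully on $\mathbb R$.
\end{proof}

Quasipositive braids are right--veering. The finer statement shows that this
remains true when quasipositivity is understood up to concordance.

\begin{theorem}\label{t:veering}
Suppose that the braid $h$ is concordant to
$\prod_j L_j\sigma_{i_j}L_j^{-1}$, where the $L_j$ are arbitrary string links. Then
$h$ is right--veering.
\end{theorem}

Let us compare these results with what was known. On pure string links, Milnor's
invariants \cite{HL} give a bi--invariant preorder which separates pure braids. It
cannot induce the Dehornoy order, since for $n\ge3$ that order is not
bi--invariant on pure braids \cite{RR}. Feller and Hubbard \cite{FH} recovered the
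fractional Dehn twist coefficient of a braid from the concordance invariant
$\Upsilon$. This coefficient determines the Dehornoy sign when it is nonzero, but
it vanishes, for instance, on all of $B_{n-1}\subset B_n$. For knots, Hom
\cite{Hom} used a distinguished generator of knot Floer homology to order a
quotient of the concordance group, and we use distinguished classes in the same
spirit. The detection of the veering of a monodromy by the vanishing of a Floer
class goes back to \cite{HKM1}, and was developed in \cite{BV,BNS}.

\begin{remark}
The only property of a concordance used below is that its exterior is a smooth
homology product. So $\preceq$ is also invariant under concordances in smooth
homology cobordisms. We make no claim about topological concordance. Nor do we
claim that the powers of the full twist are cofinal in $\Conc_n$, so the theorem
does not by itself extend the fractional Dehn twist coefficient.
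\end{remark}

Section~\ref{sec:prelim} fixes our conventions on string links and arcs. In
Section~\ref{sec:HF} we recall the necessary facts about sutured Floer homology
and define the distinguished classes and the subspaces associated to an arc. The
two are compared in Section~\ref{sec:comp}, where the theorems above are proved.

\section{Topological preliminaries}\label{sec:prelim}

\subsection{String links}
Put $I=[0,1]$. Let $D$ be a disk with $n\ge2$ marked points, and let $\Sigma$ be
the complement of small open disks around them. A \emph{concordance} between string
links is a union of $n$ disjoint smooth squares in $(D\times I)\times I$ which is a
product along $\partial(D\times I)\times I$. The inverse of $L$ in $\Conc_n$ is
represented by its reflection $\overline L$ in $D\times\{\frac12\}$. A string link
is \emph{slice} if it is concordant to the trivial braid.

\subsection{Arcs and the Dehornoy order}\label{ss:arcs}
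By an \emph{arc} in $\Sigma$ we mean an oriented, properly embedded arc with both
endpoints on $\partial D$ and with a marked point on each side. Suppose that $a$
and $b$ both run from $p$ to $q$, and straighten them to geodesics for a hyperbolic
metric on $\Sigma$ with geodesic boundary. We write $b>a$ if $b$ leaves $p$ to the
right of $a$. This totally orders the isotopy classes of arcs from $p$ to $q$, and
the action of $B_n$ preserves the order. A braid $h$ is \emph{right--veering} if
$h(a)\ge a$ for every arc $a$.

Arrange the marked points on a horizontal line, and let $a_i$ be the vertical arc
between the $i$th and the $(i+1)$st. With the usual conventions,
$\sigma_i(a_i)>a_i$ and $\sigma_j(a_i)=a_i$ for $j\ne i$. A braid is
\emph{$\sigma_i$--positive} if it is a word in $\sigma_i$ and the
$\sigma_j^{\pm1}$, $j>i$, in which $\sigma_i$ occurs. By \cite{De}, every nontrivial
braid or its inverse is $\sigma_i$--positive for some $i$, and such braids form the
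positive cone of the Dehornoy order. A $\sigma_i$--positive braid fixes
$a_1,\dots,a_{i-1}$ and moves $a_i$ to the right. Therefore, as in \cite{FGRRW}, a
braid $h\neq1$ is Dehornoy positive if and only if $h(a_i)>a_i$ for the first arc
$a_i$ that it moves.

\subsection{Cylinders}
The exterior $E(L)$ of a string link is a balanced sutured manifold with
$R_-=\Sigma\times\{0\}$ and $R_+=\Sigma\times\{1\}$. Its sutures are the
\emph{outer} annulus $\partial D\times I$ and one \emph{inner} annulus around each
strand. We call a connected sutured manifold with a boundary of this form a
\emph{cylinder}; the identifications of $R_\pm$ with $\Sigma$ and of the outer
annulus with $\partial D\times I$ are part of the data. A cylinder is
\emph{filled} by attaching a 2--handle along each inner annulus. Filling $E(L)$
gives $D\times I$.

A \emph{special cobordism} between cylinders is a connected 4--dimensional
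cobordism which is a product along their boundaries. It can be built from
1--, 2-- and 3--handles attached in the interior. The exterior of a concordance
is a special cobordism, and by Alexander duality it is a homology product.

\section{Heegaard Floer invariants}\label{sec:HF}

We work over $\F=\mathbb Z/2$. An admissible sutured Heegaard diagram $(S,\al,\be)$
defines a complex $C(\al,\be)$ with homology $\SFH$ \cite{Ju1}. Its differential
counts holomorphic disks whose domains have multiplicity zero along $\partial S$.
Exchanging $\al$ and $\be$ dualizes the complex. An admissible triple defines a
chain map
\[
\mu\colon C(\al,\be)\otimes C(\be,\ga)\to C(\al,\ga)
\]
counting triangles. We write $V(L)=\SFH(E(L))$. If $(S,\al,\be)$ represents $E(L)$
then $(S,\be,\al)$ represents $E(\overline L)$, so $V(\overline L)=V(L)^*$.

The group $\SFH$ is natural \cite{JTZ}, and a special cobordism $X$ induces a map
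$F_X$, functorially \cite{Ju2}. Up to identifications of diffeomorphic diagrams,
both the transition maps between diagrams and the maps $F_X$ are composites of the
following \emph{elementary maps}.
\begin{enumerate}
\item[(i)] The maps associated to a connected sum with a torus, which we perform
next to the outer circle of $\partial S$. If the torus carries two curves meeting
once, the complex is unchanged. If it carries two isotopic curves meeting in points
$\theta^\pm$, the complex is tensored with $\F^2$, and the maps are
$\x\mapsto\x\times\theta^+$ and the coefficient of $\theta^-$.
\item[(ii)] The maps $\mu(\,\cdot\,,\Theta)$ of a triple $(S,\al,\be,\be')$, and the
analogous maps $\mu(\Theta,\,\cdot\,)$ changing $\al$. Here either $\be'$ is
obtained from $\be$ by isotopies and handleslides, or the triple is subordinate to
a framed link. In both cases $(S,\be,\be')$ represents
$(\Sigma\times I)\mathbin\#k(S^1\times S^2)$ for some $k$, and $\Theta$ is the top
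class.
\end{enumerate}
Changes of almost complex structure can be absorbed into maps of type (ii). We need
one further result.

\begin{theorem}[\cite{HKM2,Ju2}]\label{t:gluing}
Let $(M',\gamma')$ lie in the interior of $(M,\gamma)$, with $M-\mathrm{int}\,M'$
connected. A contact structure $\xi$ on $M-\mathrm{int}\,M'$, with convex boundary
divided by the sutures, induces a map
\[
\Phi_\xi\colon\SFH(-M',-\gamma')\to\SFH(-M,-\gamma)
\]
sending each contact class $\EH(\xi')$ to $\EH(\xi'\cup\xi)$. This map commutes with
the maps of special cobordisms, where a cobordism of $M'$ is extended to $M$ by a
product. \qed
\end{theorem}

\subsection*{The distinguished classes}
Let $(S,\al,\be)$ represent a cylinder. Cap the inner circles of $\partial S$ by
disks containing points $z_1,\dots,z_n$. The resulting surface $\widehat S$ gives a
diagram for the filled cylinder. From now on all diagrams and triples are taken to
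be admissible in $\widehat S$, which can be arranged by isotopies missing the
$z_i$. Let $\Ring=\F[[U]]$, and let $C^U(\al,\be)$ be the complex over $\Ring$ which
counts disks in $\widehat S$ with weight $U^{n_z}$, where $n_z=\sum n_{z_i}$. Its
reduction modulo $U$ is $C(\al,\be)$. The same weights define a version of $\mu$ over
$\Ring$.

Since $\Ring$ is a discrete valuation ring, $C^U$ is homotopy equivalent to a direct
sum of copies of $\Ring$ and of complexes
\[
\partial u_j=U^{k_j}w_j,\qquad k_j\ge1.
\]
Suppose that $n_z$ vanishes on all periodic domains. After inverting $U$ we can then
rescale the generators so as to remove the weights. Hence
\begin{equation}\label{e:rank}
\text{the number of summands }\Ring\text{ is }\dim\SFH(\text{filled cylinder}).
\end{equation}
We say that a map on $\SFH$ \emph{lifts} if it is induced by the reduction of an
$\Ring$--linear chain map. The next lemma is the analogue of the filtered maps of
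\cite{JM}.

\begin{lemma}\label{l:lift}
The transition maps and the maps $F_X$ lift.
\end{lemma}
\begin{proof}
This is clear for elementary maps of type (i), since domains vanish near the outer
circle. For type (ii) it suffices to lift $\Theta$ to a cycle of $C^U(\be,\be')$. The
spheres of the $S^1\times S^2$ summands miss the strands, so \eqref{e:rank} applies,
and there are $2^k$ summands $\Ring$. The homology of $C(\be,\be')$ also has
dimension $2^k$. Thus there are no other summands, and every class lifts.
\end{proof}

\begin{definition}
A class in $V(L)$ is \emph{distinguished} if it is the reduction of a cycle
$\tilde x\in C^U$ for which there is an $\Ring$--linear chain map
$\lambda\colon C^U\to\Ring$ with $\lambda(\tilde x)=1$. The set of distinguished
classes is denoted by $\Dist(L)$.
\end{definition}

A lift of an isomorphism is a homotopy equivalence. Therefore isomorphisms which
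lift preserve distinguished classes, and $\Dist(L)$ is independent of the diagram.

\begin{lemma}\label{l:alternative}
For any subspace $H\subset V(L)$, exactly one of the sets $H\cap\Dist(L)$ and
$H^\perp\cap\Dist(\overline L)$ is nonempty.
\end{lemma}
\begin{proof}
As $H_2(D\times I)=0$ and $\SFH(D\times I)=\F$, by \eqref{e:rank} there is a single
summand $\Ring$, generated by $v$, say. The classes $v,u_j,w_j$ form a basis of
$V(L)$, and $\Dist(L)=v+T$, where $T$ is the span of the $w_j$. Dualizing, we find
that $\Dist(\overline L)$ consists of the functionals which vanish on $T$ and take
the value $1$ on $v$. Now $H$ misses $v+T$ if and only if $v\notin H+T$, and this
holds if and only if one of these functionals vanishes on $H$.
\end{proof}

\subsection*{The subspaces associated to an arc}
Fix an arc $a\subset\Sigma$ from $p$ to $q$, and a diagram $(S,\al,\be)$ of a
cylinder. Compressing $S$ along $\al$ gives $R_-=\Sigma$, so $a$ is represented by an
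arc $A\subset S-\al$, unique up to isotopy and slides over $\al$. Similarly,
$a\subset R_+$ is represented by an arc $B\subset S-\be$. Move the endpoints slightly
along $\partial S$ to make them distinct. Attach one band to $\partial S$ at the ends
of $A$ and another at the ends of $B$, and close up each arc through its own band.
Adding the two closed curves to $\al$ and $\be$ gives a new sutured diagram. All
domains vanish in the bands, so no new periodic domains appear.

Isotope the arcs so that they cross exactly once, at a point $c$, in a small
half--disk about $p$ which misses $\al\cup\be$. We call $c$ the \emph{corner}. Three
of the four quadrants at $c$ reach $\partial S$. For a domain from $\x$ to $\y$, the
multiplicity $m$ of the fourth quadrant therefore satisfies
\begin{equation}\label{e:corner}
\delta\, m=[c\in\x]-[c\in\y],
\end{equation}
where a bracket is $1$ if the statement in it holds and $0$ otherwise. The sign
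$\delta=\pm$ depends only on the order in which the ends of $A$ and $B$ near $p$
appear on the oriented boundary of $S$. The same rule assigns a sign $\varepsilon$
to their order near $q$. We denote the complex of the new diagram by
$C^{\delta\varepsilon}(\al,\be)$.

If $\x$ and $\y$ both contain $c$, a domain between them vanishes near $c$ and has no
boundary on the arcs. Its holomorphic representatives are those for $(S,\al,\be)$,
together with a constant coordinate at $c$. If neither contains $c$, the domain
again vanishes near $c$, so we may erase the corner by sliding the two endpoints
past each other. This reverses $\delta$. Thus, by \eqref{e:corner}, a positive corner
gives an exact sequence of complexes
\begin{equation}\label{e:ses}
0\to C^{-\varepsilon}(\al,\be)\to C^{+\varepsilon}(\al,\be)
\xrightarrow{\ \pi\ }C(\al,\be)\to0,
\end{equation}
where $\pi$ takes the coefficient of $c$. A negative corner gives a chain map
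\[
\iota\colon C(\al,\be)\to C^{-\varepsilon}(\al,\be),\qquad
\iota(\x)=\x\times c.
\]
Maps of this form describe the attachment of contact handles \cite{HKM1,JZ}.

\begin{definition}
For $\varepsilon=\pm$, let $V_a^\varepsilon\subset\SFH$ be the image of the map
$\pi_*$ of \eqref{e:ses}.
\end{definition}

\begin{lemma}\label{l:kernel}
Start with a negative corner $c'$, and slide the endpoints near $p$ past each other
to create a positive corner $c$. Then $\operatorname{im}\pi_*=\ker\iota_*$.
\end{lemma}
\begin{proof}
The points $c$ and $c'$ bound a small bigon. A nonnegative domain from $\x\times c$ to
a generator $\y$ not containing $c$ covers this bigon once, by \eqref{e:corner}. At
$c'$, the two quadrants adjacent to the bigon reach $\partial S$. Hence $c'\in\y$,
and the quadrant opposite to the bigon has multiplicity zero. So the domain is the
disjoint union of the bigon and a domain for $(S,\al,\be)$. If it has index one and
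a holomorphic representative, the second part is trivial. It follows that
\[
\partial(\x\times c)=(\partial\x)\times c+\x\times c'.
\]
Thus $\iota_*$ is the connecting homomorphism of \eqref{e:ses}.
\end{proof}

Next consider a triple $(S,\al,\be,\ga)$ with arcs $A,B,G$ disjoint from
$\al,\be,\ga$, respectively, each closed up through its own band. Suppose that the
pairs $(A,B)$, $(B,G)$ and $(A,G)$ are all positive at $p$. Near $p$ we draw the
arcs as three straight segments which cross pairwise, at the corners
$c_{AB},c_{BG},c_{AG}$. The following argument is modelled on \cite{Ba}.

\begin{lemma}\label{l:triangle}
For any positions of the endpoints near $q$, we have
$\pi\circ\mu=\mu\circ(\pi\otimes\pi)$.
\end{lemma}
\begin{proof}
Going inward from $\partial S$, we may assume that $B$ meets $A$ before it meets
$G$. The segments cut the half--disk into seven regions, four of which reach
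$\partial S$. The other three are the small triangle $\Delta$ and the two regions
leading into the interior of $S$, one between $G$ and $B$ and one between $B$ and
$A$. Let $d,m_1,m_2\ge0$ be their multiplicities, in this order, in a domain with
inputs $\x,\y$ and output $\w$. The relations at the three corners are
\[
d=[c_{AB}\in\x],\qquad m_1+d-m_2=[c_{BG}\in\y],\qquad m_2-d=-[c_{AG}\in\w].
\]
If $c_{AG}\in\w$, they force $d=1$, $m_1=m_2=0$, $c_{AB}\in\x$ and $c_{BG}\in\y$. The
domain is then the disjoint union of $\Delta$ and a domain for
$(S,\al,\be,\ga)$. Conversely, every domain for $(S,\al,\be,\ga)$ misses the
half--disk. Since $\Delta$ has index zero and a unique holomorphic representative,
the two counts agree.
\end{proof}

\begin{proposition}\label{p:natural}
The subspaces $V_a^\pm$ depend only on the cylinder and on $a$. The map $F_X$ of a
special cobordism sends $V_a^\varepsilon$ into $V_a^\varepsilon$.
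\end{proposition}
\begin{proof}
Elementary maps of type (i) extend to the complexes with arcs and commute with
$\pi$. Consider a map $\mu(\,\cdot\,,\Theta)$ of type (ii). Choose an arc $B'$
representing $a$ for $\be'$, with endpoints next to those of $B$, so that $(B,B')$ is
positive at both ends. Then $(A,B')$ has the same signs as $(A,B)$.

We claim that $C^{-+}(\be,\be')$ is acyclic. The signs $(-,+)$ are realized by
disjoint parallel arcs. If $\be'$ comes from $\be$ by isotopies and handleslides,
then such moves turn $\be'\cup B'$ into a parallel copy of $\be\cup B$. If the triple
is subordinate to a link, slides move $B$ off the tori carrying the meridians and
the framing curves, and make $B'$ parallel to it. In either case we reach an
admissible diagram in which $B$ misses $\be'\cup B'$. This diagram has no
generators, which proves the claim.

By \eqref{e:ses} we get $\Theta=\pi_*\widehat\Theta$ for some $\widehat\Theta$.
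Lemma~\ref{l:triangle} now gives
$\mu(\pi_*x,\Theta)=\pi_*\mu(x,\widehat\Theta)$, so $V_a^\varepsilon$ is mapped into
$V_a^\varepsilon$. Changes of $\al$ are treated in the same way, and a change of the
arcs alone is the case where the closed curves are pushed off themselves.
Transition maps are isomorphisms and exist in both directions, so for them the
inclusion is an equality.
\end{proof}

\begin{lemma}\label{l:dual}
For every string link $L$ we have $V_a^-(L)\subset V_a^+(L)$ and
$V_a^+(L)^\perp=V_a^-(\overline L)$.
\end{lemma}
\begin{proof}
Draw $C^{++}$ with a corner near $q$ as well. The generators not containing this
corner span the subcomplex $C^{+-}$, and the inclusion commutes with $\pi$. This
gives the first statement. Exchanging $\al\cup A$ with $\be\cup B$ dualizes the
complex and reverses both signs. Hence the transpose of
$\pi\colon C^{++}(\al,\be)\to C(\al,\be)$ is
$\iota\colon C(\be,\al)\to C^{--}(\be,\al)$. Therefore
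$V_a^+(L)^\perp=\ker\iota_*$, and this is $V_a^-(\overline L)$ by
Lemma~\ref{l:kernel}.
\end{proof}

\section{Comparison of the invariants}\label{sec:comp}

The refinement of Theorem~\ref{t:main} announced in the Introduction is the
following.

\begin{theorem}\label{t:arc}
For every arc $a\subset\Sigma$ there is a submonoid $P_a\subset\Conc_n$ such that
\begin{enumerate}
\item $P_a\cup P_a^{-1}=\Conc_n$;
\item a braid $h$ lies in $P_a$ if and only if $h(a)\ge a$;
\item $L\sigma_iL^{-1}\in P_a$ for all $L\in\Conc_n$ and all $i$.
\end{enumerate}
\end{theorem}

Fix $a$, and define two sets of isotopy classes of string links by
\[
W^\pm=\{L \mid \Dist(L)\cap V_a^\pm(L)\ne\emptyset\}.
\]
Lemmas~\ref{l:alternative} and~\ref{l:dual} show that $W^-\subset W^+$, and that
\begin{equation}\label{e:dichotomy}
\text{exactly one of }\ L\in W^+\ \text{ and }\ \overline L\in W^-\ \text{ holds.}
\end{equation}
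We now examine products, braids, slice string links and twists, in this order.

\begin{proposition}\label{p:product}
We have $W^+W^+\subset W^+$ and $W^-W^+\subset W^-$.
\end{proposition}
\begin{proof}
Let $L'$ be stacked on top of $L$. Choose a diagram $(S,\al,\be)$ for $L$ and view
$S$ as $R_+=\Sigma$ with $k$ tubes attached, whose belt circles are the curves $\be$.
Likewise choose a diagram $(S',\al',\be')$ for $L'$, and view $S'$ as $R_-=\Sigma$
with $k'$ tubes whose belt circles are the curves $\al'$. In both diagrams the arc
$a\subset\Sigma$ itself represents $a$ on the level along which we glue. Let $A$
represent $a$ at the bottom of $L$, and $G$ at the top of $L'$.

Take disjoint half--disks $N,N'\subset\Sigma-a$ along $\partial D$. After isotopies,
the feet of the tubes of $S$ lie in $N$ and those of $S'$ lie in $N'$. We may also
assume that $\al\cup A$ misses $N'$ and that $\be'\cup G$ misses $N$. Let $S''$ be
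$\Sigma$ with both sets of tubes, and consider on it the three families
\[
\al_1=\al\cup\al',\qquad \al_2=\be\cup\widetilde{\al}',\qquad
\al_3=\widetilde{\be}\cup\be',
\]
with arcs $A$, $a$ and $G$. Here a tilde denotes small push--offs, each meeting its
original in two points. The diagram $(S'',\al_1,\al_3)$ is the amalgamation of the
two given ones, and represents $E(LL')$. The diagram $(S'',\al_1,\al_2)$ is that of
$L$ with $k'$ tori added next to the outer circle, as in (i), and
$(S'',\al_2,\al_3)$ is related to that of $L'$ in the same way. Writing $\theta$ for
the top generators on these tori, we obtain a chain map
\[
m(\x\otimes\y)=\mu(\x\times\theta,\ \theta\times\y).
\]
It is defined over $\Ring$, and also for the complexes with arcs.

We show that $m$ is an isomorphism over $\Ring$. Among the curves of $\al_3$, the
$k'$ curves $\al'$ meet only the $k'$ curves $\be'$. So the generators for
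$(\al_1,\al_3)$ are exactly the products $\x\times\y$. Since $H_2(D\times I)=0$, the
curves $\al,\al',\be,\be'$ are linearly independent in $H_1(\widehat{S''})$. Hence the
periodic domains of the triple are spanned by the thin domains between a curve and
its push--off, and the triple is admissible.

Choose an area form for which the periodic domains have area zero and the thin
regions have smaller total area than any other region. Let $\mathcal A$ be a
function on the generators for $(\al_1,\al_3)$ such that the domain from $\w$ to
$\w'$ has area $\mathcal A(\w)-\mathcal A(\w')$. For inputs $\x\times\theta$ and
$\theta\times\y$ there is exactly one nonnegative domain supported in the thin
regions. It is a union of disjoint small triangles, has output $\x\times\y$ and
$n_z=0$, and contributes $1$. Any other nonnegative domain has larger area, so its
output $\w$ satisfies $\mathcal A(\w)<\mathcal A(\x\times\y)$. Thus $m$ is triangular
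with ones on the diagonal, cf.\ \cite[Section~9]{OS1}.

A tensor product of distinguished cycles is distinguished, so $m$ maps
$\Dist(L)\otimes\Dist(L')$ into $\Dist(LL')$. By Lemma~\ref{l:triangle} it maps
$V_a^\varepsilon(L)\otimes V_a^+(L')$ into $V_a^\varepsilon(LL')$. Indeed, we may
place the end of $G$ near $q$ right next to that of the middle arc, and then $(A,G)$
has the same sign there as $(A,a)$. The two inclusions follow.
\end{proof}

\begin{lemma}\label{l:braid}
There is a sign $\eta=\pm1$, independent of $a$, such that a braid $h$ lies in $W^+$
if and only if $h^\eta(a)\ge a$.
\end{lemma}
\begin{proof}
The exterior of a braid has a diagram with $S=\Sigma$ and no closed curves. So
$V(h)=\F$, and its nonzero element is distinguished. The two arcs are $a$ and
$b=h^{\pm1}(a)$, where the exponent is fixed by our conventions. If $b=a$, then
$C^{++}$ can be drawn with the corner as its only generator, and $V_a^+=\F$.

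Otherwise make $a$ and $b$ geodesic. Any lift of $a$ to the universal cover meets
any lift of $b$ at most once, counting endpoints. Separate the ends at $q$ in the
positive order, and the ends at $p$ in the order which creates a corner. Lifts still
meet at most once, so there are no bigons and the differential vanishes. If the
corner is positive, then $\pi_*$ is onto and $V_a^+=\F$. If it is negative, then
$\iota_*$ is injective and $V_a^+=0$ by Lemma~\ref{l:kernel}. The sign of the corner
is determined by the side of $a$ on which $b$ leaves $p$. Since $h^{-1}(a)\ge a$ is
equivalent to $h(a)\le a$, the lemma follows.
\end{proof}

\begin{proposition}\label{p:slice}
Every slice string link lies in $W^+$.
\end{proposition}
\begin{proof}
Let $X$ be the exterior of a concordance from the trivial braid to $L$. Let
$\overline X$ be its reflection, running from $E(L)$ back to $\Sigma\times I$. The
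union $X'=X\cup\overline X$ is a special cobordism from $\Sigma\times I$ to itself
and a homology product. We first show that $F_{X'}$ is the identity of
$\SFH(\Sigma\times I)=\F$.

The surface $\Sigma$ is a page of the open book of the standard contact $S^3$ whose
binding is a connected sum of $n$ positive Hopf links. Let $M'$ be a standard
neighbourhood of a page, and let $M$ be the complement of a Darboux ball missing
$M'$. A reflection of $\Sigma$ identifies $(-M',-\gamma')$ with $\Sigma\times I$. The
map $\Phi_\xi$ of Theorem~\ref{t:gluing} is an isomorphism $\F\to\F$, because the
contact class of the standard structure is nonzero. It intertwines $F_{X'}$ with the
map of the extension of $X'$ by a product. The latter is the map on
$\widehat{\mathrm{HF}}(S^3)$ induced by a homology cobordism from $S^3$ to itself,
which is an isomorphism by \cite[Section~9]{OS2}. So $F_{X'}$ is the identity.

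By Lemma~\ref{l:lift} we can lift $F_X$ and $F_{\overline X}$ to chain maps
\[
\Ring\xrightarrow{\ f\ }C^U\xrightarrow{\ g\ }\Ring,
\]
where $C^U$ is the complex of $L$. The element $gf(1)$ reduces to $1$, so it is a
unit. Hence $F_X(1)$ is distinguished. By Lemma~\ref{l:braid} the class $1$ lies in
the subspace $V_a^+$ of the trivial braid, so $F_X(1)\in V_a^+(L)$ by
Proposition~\ref{p:natural}.
\end{proof}

\begin{lemma}\label{l:twist}
If $LL'\in W^+$, then $L\sigma_i^{2\eta}L'\in W^+$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the curve around the $i$th and $(i+1)$st marked points, on the copy of
$\Sigma$ which separ$\text{}$ates $L$ from $L'$. Let $E_r$ be the result of $r$--surgery on
$\kappa\subset E=E(LL')$, relative to the surface framing. Then
$E_{-1}=E(L\sigma_i^{2s}L')$ for a sign $s=\pm1$ fixed by our conventions.

We claim that $\SFH(E_0)=0$. The manifold $E_0$ is obtained by attaching 2--handles
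along $\kappa$ to the top of $E(L)$ and to the bottom of $E(L')$, and gluing the
results along the compressed surface. Amalgamate diagrams for the two pieces as in
the proof of Proposition~\ref{p:product}. The upper piece now contributes $k'+1$
curves to the first family, and these meet only the $k'$ curves $\be'$ of the
second. So there are no generators. Moreover $H_2(E_0)=0$, because $H_2(E)=0$ and
$\kappa$ has infinite order in $H_1(E)$. Thus the diagram is admissible, and the claim
follows.

The surgery exact triangle for sutured manifolds \cite{GW} now shows that the
2--handle map $\SFH(E)\to\SFH(E_{-1})$ is an isomorphism. It lifts by
Lemma~\ref{l:lift}, so it preserves distinguished classes. It also preserves
$V_a^+$, by Proposition~\ref{p:natural}. Hence $LL'\in W^+$ implies
$L\sigma_i^{2s}L'\in W^+$. To identify $s$, take $L$ and $L'$ trivial and $a=a_i$.
Lemma~\ref{l:braid} gives $\sigma_i^{2s\eta}(a_i)\ge a_i$, so $s=\eta$.
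\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:arc}]
We first check that membership in $W^+$ is a concordance invariant. Suppose that $L$
and $L'$ are concordant, with $L\in W^+$ and $L'\notin W^+$. By \eqref{e:dichotomy} we
have $\overline{L'}\in W^-$, so $K=\overline{L'}L$ lies in $W^-$ by
Proposition~\ref{p:product}. But $\overline K$ is slice, so $\overline K\in W^+$ by
Proposition~\ref{p:slice}. This contradicts \eqref{e:dichotomy}.

Thus $W^+$ defines a submonoid of $\Conc_n$. Let $P_a$ be this submonoid if $\eta=1$,
and its inverse if $\eta=-1$. Property (1) follows from \eqref{e:dichotomy} and the
inclusion $W^-\subset W^+$. Property (2) is Lemma~\ref{l:braid}. For (3), put
$g=L\sigma_iL^{-1}$. Applying Lemma~\ref{l:twist} to the slice string link
$L\overline L$ gives $g^2\in P_a$. By (1), either $g\in P_a$ or $g^{-1}\in P_a$, and in
the second case $g=g^2g^{-1}\in P_a$ as well.
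\end{proof}

\noindent The statements of Section~\ref{sec:intro} now follow quickly.

\begin{proof}[Proof of Theorem~\ref{t:main}]
For the arcs $a_1,\dots,a_{n-1}$ of Subsection~\ref{ss:arcs}, write
$L\preceq_iL'$ if $L^{-1}L'\in P_{a_i}$. By Theorem~\ref{t:arc}(1), each $\preceq_i$
is a left--invariant total preorder. Let $\preceq$ be their lexicographic
combination: two elements are compared by the first $\preceq_i$ for which they are
not tied, and are tied if there is no such $i$. This is again a left--invariant total
preorder.

By Theorem~\ref{t:arc}(2), a braid $h$ is tied with $1$ for $\preceq_i$ exactly when
$h(a_i)=a_i$, and is strictly above $1$ exactly when $h(a_i)>a_i$. By
Subsection~\ref{ss:arcs}, the restriction of $\preceq$ to $B_n$ is therefore the
Dehornoy order. Finally,
\[
(LL')^{-1}L\sigma_iL'=(L')^{-1}\sigma_iL'
\]
lies in every $P_{a_j}$ by Theorem~\ref{t:arc}(3), so $LL'\preceq L\sigma_iL'$.
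\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:veering}]
Let $a$ be any arc. Each factor $L_j\sigma_{i_j}L_j^{-1}$ lies in the monoid $P_a$ by
Theorem~\ref{t:arc}(3). Hence $h\in P_a$, and $h(a)\ge a$ by
Theorem~\ref{t:arc}(2).
\end{proof}

\end{document}
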